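\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{exam}[thm]{Example}
\newcommand{\Ri}{\mathbf{R}}
\newcommand{\Ti}{\mathbf{T}}
\newcommand{\cp}{\mathcal{P}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\capo}{\operatorname{cap}_0}
\newcommand{\divv}{\operatorname{div}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\sgn}{\operatorname{sgn}}
\renewcommand{\theenumi}{\Roman{enumi}}

\title{\bf Uniqueness of diffusion operators\\ and curves of finite energy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the $L_1$-uniqueness of $H=-\sum_{k,l}\partial_k\,c_{kl}\,\partial_l$ and
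$K=H+\sum_k c_k\,\partial_k+c_0$ on a domain $\Omega\subseteq\Ri^d$. The matrix $C=(c_{kl})$ is locally Lipschitz and positive definite, and $c_0-\divv c$ is bounded below.

First we prove that $H$ is $L_1$-unique if there is a non-negative $g\in L_1(\Omega)$ with $\int e^t g(\gamma(t))\,dt=\infty$ along every curve $\gamma$ which has finite energy in the metric $C^{-1}$ and is not confined to a compact set. The same is true of $K$ if the work done by the drift is subtracted from the exponent. This contains Robinson's volume criterion and, for these operators, the recent capacity criterion of Ding, Huang, Liu and Zhou. It also applies when the Riemannian balls have infinite volume and infinite capacity.

Secondly we prove a converse. The condition on curves is necessary and sufficient for the $L_1$-uniqueness of all operators on $\Omega\times\Ti$ whose forms extend the form of $H$.
\end{abstract}

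\section{Introduction}\label{S1}

Fix a connected open set $\Omega\subseteq\Ri^d$ containing the origin, and a real symmetric matrix $C=(c_{kl})$ with entries in $W^{1,\infty}_\loc(\Omega)$ which is positive definite at each point. No bounds are imposed on $C$ at the boundary or at infinity. We consider the operators
\[
H=-\sum_{k,l=1}^d\partial_k\,c_{kl}\,\partial_l\;,\qquad K=H+\sum_{k=1}^dc_k\,\partial_k+c_0
\]
on $C_c^\infty(\Omega)$. All function spaces are real. With $c=(c_1,\ldots,c_d)$, the standing assumptions on the lower-order terms are
\begin{equation}\label{elow}
\left.
\begin{array}{ll}
1.& c_1,\ldots,c_d\in L_{\infty,\loc}(\Omega)\ \text{ and }\ c_0,\,\divv c\in L_{2,\loc}(\Omega),\\[4pt]
2.& c_0-\divv c\geq-\omega\ \text{ for some }\omega\in\Ri.
\end{array}\right\}
\end{equation}

An operator is called $L_1$-unique if exactly one of its extensions generates a strongly continuous semigroup on $L_1(\Omega)$. One calls $H$ Markov unique if exactly one of its self-adjoint extensions generates a submarkovian semigroup. For $H$ the first property implies the second, and it is equivalent to stochastic completeness of the semigroup with Dirichlet boundary conditions \cite{Dav}.

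Write $\Gamma(\varphi,\psi)=\nabla\varphi\cdot C\nabla\psi$ and $h(\varphi,\psi)=\int_\Omega\Gamma(\varphi,\psi)$, with $\Gamma(\varphi)$ and $h(\varphi)$ for the diagonal values. The Riemannian length of a vector $\xi$ at $x$ is $|\xi|_x=(\xi\cdot C(x)^{-1}\xi)^{1/2}$. The Riemannian distance from the origin is denoted by $\rho$, and $B(r)=\{\rho<r\}$. The function $\rho$ is locally Lipschitz and $\Gamma(\rho)\leq1$. An open set $U\subseteq\Omega$ has Lebesgue measure $|U|$ and capacity
\[
\capo(U)=\sup_{V\subset U\ \mathrm{compact}}\ \inf\{h(\varphi):\varphi\in C_c^\infty(\Omega),\ \varphi\geq1\text{ on }V\}\;.
\]

Robinson \cite[Theorem~1.1]{Rob}, continuing work with Sikora \cite{RS}, proved that $H$ and $K$ are $L_1$-unique if $H$ is Markov unique, the balls are bounded and the T\"acklind condition
\begin{equation}\label{etac}
\int_1^\infty\frac{r\,dr}{\log(e+|B(r)|)}=\infty
\end{equation}
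holds. For $K$ he also required $|c(x)|_x$ to be bounded, $\divv c$ to be locally bounded, and each of $c_0$ and $-\divv c$ to be bounded below. Condition (\ref{etac}) is Grigor'yan's test for complete manifolds \cite{Gri1}. It was extended to local Dirichlet forms in \cite{Stu}, and incomplete manifolds were studied in \cite{GM}. Recently Gu, Hao, Huang and Sun \cite{GHHS} showed on graphs that the volume can be replaced by the capacity:
\begin{equation}\label{ecap}
\int_1^\infty\frac{r\,dr}{\log(e+\capo B(r))}=\infty\;.
\end{equation}
Ding, Huang, Liu and Zhou \cite[Theorem~1.1]{DHLZ} then proved this test for symmetric regular Dirichlet forms without killing whose domain contains the radial cut-off functions.

These tests impose a single rate of growth on the whole space. We replace them by a condition on individual curves, and we identify exactly the property which this condition characterizes.

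A \emph{ray} is a locally absolutely continuous curve $\gamma\colon[0,\zeta)\to\Omega$, with $0<\zeta\leq\infty$, whose image lies in no compact subset of $\Omega$. Its arc length and energy are
\[
s(t)=\int_0^t|\dot\gamma|_\gamma\;,\qquad E(\gamma)=\int_0^\zeta\dot s^2\,dt\;.
\]
Thus $s(t)^2\leq E(\gamma)\,t$. Let $F$ be a continuous function on $\Omega\times\Ri^d$ which is positively homogeneous of degree one in the second variable, and set $W(t)=\int_0^tF(\gamma,\dot\gamma)$. Our condition is
\[
\cp_F:\quad\left\{
\begin{array}{l}
\text{there is an integrable Borel function $g\colon\Omega\to[0,\infty]$ such that}\\[5pt]
\displaystyle\int_0^\zeta e^{t-W(t)}\,g(\gamma(t))\,dt=\infty\ \text{ for every ray with }E(\gamma)<\infty.
\end{array}\right.
\]
If $F=0$ we write $\cp$. Without the factor $e^t$, Condition $\cp$ would be a form of the classical extremal length test for recurrence.

\begin{thm}\label{t1}
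Assume $(\ref{elow})$, and suppose that
\begin{equation}\label{emaj}
\xi\cdot C(x)^{-1}c(x)\leq F(x,\xi)
\end{equation}
for almost all $x\in\Omega$ and all $\xi\in\Ri^d$. If $\cp_F$ holds then $K$ is $L_1$-unique. In particular $\cp$ implies that $H$ is $L_1$-unique.
\end{thm}

If $c$ is continuous one can take equality in (\ref{emaj}), and $W$ is then the work done by the drift along $\gamma$.

Next let $\Ti=\Ri/\mathbf Z$. A \emph{lift} of $H$ is an operator $\widetilde H=-\sum_{k,l=1}^{d+1}\partial_k\,\tilde c_{kl}\,\partial_l$ on $C_c^\infty(\Omega\times\Ti)$ whose matrix $\widetilde C$ is real, symmetric, locally Lipschitz and positive definite, and satisfies $\tilde c_{kl}(x,y)=c_{kl}(x)$ for $k,l\leq d$. Thus the form $\tilde h$ of a lift agrees with $h$ on functions which do not depend on $y\in\Ti$.

\begin{thm}\label{t2}
The following conditions are equivalent:
\begin{enumerate}
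\item $\cp$ holds,
\item every lift of $H$ is $L_1$-unique.
\end{enumerate}
They imply that $K$ is $L_1$-unique whenever $(\ref{elow})$ holds and $|c(x)|_x\leq a\,(1+\rho(x))$ for some $a>0$.
\end{thm}

A function on $\Omega$, regarded as a function on $\Omega\times\Ti$, keeps its distribution and its carr\'e du champ. So hypotheses which ask for cut-off functions of controlled energy on sets of controlled measure pass to all lifts. Theorem~\ref{t2} shows that $\cp$ is the weakest criterion for $L_1$-uniqueness with this permanence property. We do not claim that $\cp$ is necessary for the $L_1$-uniqueness of $H$ alone. This should not be expected, because $\cp$ is unchanged when $C$ is replaced by a comparable matrix, whereas stochastic completeness is unstable under quasi-isometries \cite{Lyo}.

Condition $\cp_F$ can be verified by a T\"acklind test along each ray separately (Theorem~\ref{t3}). The radial cases of that test give the following.

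\begin{cor}\label{c1}
Assume $(\ref{elow})$. Then $K$ is $L_1$-unique in each of the following cases:
\begin{enumerate}
\item $H$ is Markov unique and $|c(x)|_x\leq\beta(\rho(x))$, where $\beta\geq0$ is continuous, non-decreasing and
\[
\int_1^\infty\frac{r\,dr}{\log(e+|B(r)|)+r\,\beta(r)}=\infty\;,
\]
\item $|c(x)|_x\leq a\,(1+\rho(x))$ for some $a>0$, and $(\ref{ecap})$ holds.
\end{enumerate}
\end{cor}

Markov uniqueness and (\ref{etac}) imply (\ref{ecap}), by Lemma~\ref{lmark}. So Case~II already contains Robinson's theorem, with unbounded balls and unbounded drifts allowed. It also contains the test of \cite{DHLZ} for $H$. Example~\ref{ex1} shows that Theorem~\ref{t1} is strictly stronger than these tests even if $K=H$. Example~\ref{ex2} shows that the growth of the drift in Case~I is sharp. Growing drifts have been treated before by other methods, for complete metrics in \cite{IM} and in the divergence-free case in \cite{GiT}.

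Section~\ref{S2} collects the elliptic theory that we need, and Theorem~\ref{t1} is proved in Section~\ref{S3}. Section~\ref{S4} relates $\cp_F$ to volume and capacity. Section~\ref{S5} contains the proof of Theorem~\ref{t2}. General accounts of uniqueness and stochastic completeness can be found in \cite{Ebe} and \cite{Gri3}.

\section{Preliminaries}\label{S2}

In this section we first reduce $L_1$-uniqueness to a Liouville property, and secondly record the regularity of the relevant solutions. The material is standard. We fix relatively compact open sets $\Omega_n$ with $\overline\Omega_n\subset\Omega_{n+1}$ and union $\Omega$, and we set $\theta_\varepsilon(z)=(z_+/\varepsilon)\wedge1$.

\subsection{The range condition}

\begin{prop}\label{prange}
Let $\lambda=\omega+1$. Then $K$ is $L_1$-unique if and only if $u=0$ is the only $u\in L_\infty(\Omega)$ with
\begin{equation}\label{eweak}
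(u,(\lambda I+K)\varphi)=0\quad\text{for all }\varphi\in C_c^\infty(\Omega)\;.
\end{equation}
\end{prop}
\begin{proof}
Let $\varphi\in C_c^\infty(\Omega)$. Approximating $\sgn$ by smooth increasing odd functions gives $(\sgn\varphi,H\varphi)\geq0$. Moreover $(\sgn\varphi,c\cdot\nabla\varphi)=-(|\varphi|,\divv c)$. Hence $K+\omega I$ is accretive on $L_1(\Omega)$, by (\ref{elow}). By the Lumer--Phillips theorem the closure of $K$ is a generator if and only if $\lambda I+K$ has dense range. Finally, a densely defined operator has exactly one generator extension if and only if its closure is a generator \cite[Chapter~1, Appendix~A, Theorem~1.2]{Ebe}.
\end{proof}

\subsection{Elliptic regularity}\label{S2.2}

\begin{lemma}\label{lreg}
Each bounded solution of $(\ref{eweak})$ belongs to $W^{1,2}_\loc(\Omega)$.
\end{lemma}
\begin{proof}
Let $D$ be a Euclidean ball with $\overline D\subset\Omega$, and let $\chi\in C_c^\infty(D)$. For $\varphi\in C^\infty(\overline D)$ one has $\chi H\varphi=H(\chi\varphi)+2\,\Gamma(\chi,\varphi)-\varphi H\chi$. Applying (\ref{eweak}) to $\chi\varphi$ and using (\ref{elow}) gives
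\[
|(\chi u,H\varphi)|\leq a\,\|\varphi\|_{W^{1,2}(D)}\;,
\]
with $a$ independent of $\varphi$. This extends by density to $\varphi\in W^{2,2}(D)$. If $f\in L_2(D)$, the solution $\varphi\in W^{1,2}_0(D)$ of $H\varphi=f$ lies in $W^{2,2}(D)$ by \cite[Theorem~8.12]{GT}, and $\|\varphi\|_{W^{1,2}(D)}\leq a'\|f\|_{W^{-1,2}(D)}$. Hence $|(\chi u,f)|\leq a\,a'\|f\|_{W^{-1,2}(D)}$, and $\chi u\in W^{1,2}_0(D)$ by duality.
\end{proof}

Next consider the equation
\begin{equation}\label{ev}
v+Hv-c\cdot\nabla v=0\;.
\end{equation}
By the weak maximum principle and the solvability of the Dirichlet problem \cite[Theorems~8.1 and 8.3]{GT}, it has a weak solution $v_n$ on $\Omega_n$ with $1-v_n\in W^{1,2}_0(\Omega_n)$, and $0\leq v_n\leq1$. The $v_n$ satisfy interior $C^{1,\alpha}$-estimates which are uniform in $n$ \cite[Theorem~8.32 and Corollary~8.36]{GT}. After passing to a subsequence, they therefore converge in $C^1_\loc(\Omega)$ to a weak solution $v\in C^1(\Omega)$ of (\ref{ev}) with $0\leq v\leq1$.

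\section{$L_1$-uniqueness}\label{S3}

We now prove Theorem~\ref{t1}. If uniqueness fails, the gradient lines of $v$ have finite energy and the gradient flow expands volume exponentially. One of these lines then violates $\cp_F$.

\begin{prop}\label{pv}
If $K$ is not $L_1$-unique then the solution $v$ of Subsection~$\ref{S2.2}$ is not identically zero.
\end{prop}
\begin{proof}
By Proposition~\ref{prange} there is a solution $u$ of (\ref{eweak}) with $\|u\|_\infty=1$. Changing its sign if necessary, we may assume $u_+\neq0$. By Lemma~\ref{lreg},
\[
h(u,\varphi)-(c\cdot\nabla u,\varphi)+((\lambda+c_0-\divv c)\,u,\varphi)=0
\]
for $\varphi\in C_c^\infty(\Omega)$, and hence for all $\varphi\in W^{1,2}(\Omega)$ of compact support. Take $\varphi=\psi\,\theta_\varepsilon(u)$ with $0\leq\psi\in C_c^\infty(\Omega)$. Discard the non-negative term $\int\psi\,\theta_\varepsilon'(u)\Gamma(u)$ and let $\varepsilon\to0$. Since $\lambda+c_0-\divv c\geq1$, one obtains
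\[
h(u_+,\psi)-(c\cdot\nabla u_+,\psi)+(u_+,\psi)\leq0\;.
\]
So $u_+-v_n$ is a subsolution of (\ref{ev}) on $\Omega_n$. Its positive part is at most $1-v_n$, and so belongs to $W^{1,2}_0(\Omega_n)$. The maximum principle gives $u_+\leq v_n$. Hence $v\geq u_+$.
\end{proof}

The main step concerns vector fields which are only continuous, and so need not have a flow.

\begin{prop}\label{pflow}
Let $X$ be a continuous vector field and $f$ a continuous function on $\Omega$, with $\divv X\geq f$ in the sense of distributions. Let $g\geq0$ be lower semicontinuous and integrable, and let $V\subset\Omega$ be a closed Euclidean ball. Then there is a solution $\gamma\colon[0,\zeta)\to\Omega$ of $\dot\gamma=X(\gamma)$ such that $\gamma(0)\in V$, either $\zeta=\infty$ or $\gamma$ is a ray, and
\begin{equation}\label{eflow}
\int_0^\zeta\exp\Big(\int_0^tf(\gamma)-t\Big)\,g(\gamma(t))\,dt\leq e\,\|g\|_1/|V|\;.
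\end{equation}
\end{prop}

We first deduce the theorem.

\begin{proof}[Proof of Theorem~\ref{t1}]
Let $g$ be as in $\cp_F$. The condition persists if $g$ is increased. By the Vitali--Carath\'eodory theorem we may therefore take $g$ lower semicontinuous. Adding a strictly positive, continuous, integrable function, we may also assume that $g$ is bounded away from zero on compact sets.

Suppose $K$ is not $L_1$-unique. By Proposition~\ref{pv}, after multiplication by a constant, there is a bounded solution $0\leq v\in C^1(\Omega)$ of (\ref{ev}) with $v\geq2$ on a closed ball $V$. Set $X=C\nabla v$. By (\ref{ev}) and (\ref{emaj}),
\[
\divv X=v-X\cdot C^{-1}c\geq v-F(\,\cdot\,,X)\;.
\]
The right hand side is continuous. Call it $f$, and let $\gamma$ be given by Proposition~\ref{pflow}. Then
\[
\frac{d}{dt}\,v(\gamma(t))=\Gamma(v)(\gamma(t))=\dot s(t)^2\;.
\]
Hence $E(\gamma)\leq\|v\|_\infty$ and $v\geq2$ along $\gamma$. The exponent in (\ref{eflow}) is consequently at least $t-W(t)$, so
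\begin{equation}\label{efin}
\int_0^\zeta e^{t-W(t)}g(\gamma(t))\,dt<\infty\;.
\end{equation}
If $\gamma$ stayed in a compact set, then $\zeta=\infty$, $g(\gamma)$ would be bounded away from zero, and $W(t)\leq a\,s(t)\leq a\,(E(\gamma)\,t)^{1/2}$ for some $a>0$. This is incompatible with (\ref{efin}). So $\gamma$ is a ray of finite energy, and (\ref{efin}) contradicts $\cp_F$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pflow}]
Consider $n$ so large that $V\subset\Omega_n$. By mollification there are vector fields $X_n$ with components in $C_c^\infty(\Omega)$ such that $|X_n-X|\leq1/n$ and $\divv X_n\geq f-1/n$ on $\overline\Omega_n$. Let $\gamma_{n,x}$ be the integral curve of $X_n$ starting at $x\in V$. Let $\zeta_n(x)$ be the minimum of $n$ and its exit time from $\Omega_n$. For $t<\zeta_n(x)$ the diffeomorphism $x\mapsto\gamma_{n,x}(t)$ has Jacobian
\[
\exp\int_0^t(\divv X_n)(\gamma_{n,x})\geq e^{-1}\exp\int_0^tf(\gamma_{n,x})\;.
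\]
Change variables for each fixed $t$, and then integrate against $e^{-t}dt$. This gives
\[
\int_Vdx\int_0^{\zeta_n(x)}\exp\Big(\int_0^tf(\gamma_{n,x})-t\Big)\,g(\gamma_{n,x}(t))\,dt\leq e\,\|g\|_1\;.
\]
Choose $x_n\in V$ for which the inner integral is at most $e\,\|g\|_1/|V|$.

A subsequence of the $x_n$ converges, and $X_n\to X$ locally uniformly. By the convergence theorem for ordinary differential equations \cite[Theorem~II.3.2]{Har}, a further subsequence of the $\gamma_{n,x_n}$ converges, uniformly on compact subintervals of $[0,\zeta)$, to a maximal solution $\gamma$ of $\dot\gamma=X(\gamma)$. By maximality $\gamma$ is a ray if $\zeta<\infty$. If $T<\zeta$ then $\gamma([0,T])$ is compact, so $\zeta_n(x_n)>T$ eventually along the subsequence. Fatou's lemma and the lower semicontinuity of $g$ give (\ref{eflow}) with $T$ in place of $\zeta$. Now let $T\to\zeta$.
\end{proof}

Drifts of linear growth need no separate hypothesis.

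\begin{prop}\label{plin}
If $\cp$ holds then $\cp_F$ holds for $F(x,\xi)=a\,(1+\rho(x))\,|\xi|_x$ and every $a>0$.
\end{prop}
\begin{proof}
Let $\gamma$ be a ray of finite energy. Since $\rho(\gamma(t))\leq\rho(\gamma(0))+s(t)$, one has $W\leq a'(1+s^2)$ for some $a'$. If $\zeta<\infty$ then $s$ is bounded. If $\zeta=\infty$ then $s(t)\leq s(T)+(t\int_T^\infty\dot s^2)^{1/2}$ for $t\geq T$, so $s(t)^2=o(t)$. In both cases $W(t)\leq t/2+b$ for some $b$. Condition $\cp$, applied to the ray $t\mapsto\gamma(2t)$, gives $\int_0^\zeta e^{t/2}g(\gamma(t))\,dt=\infty$. Hence $\cp_F$ holds with the same $g$.
\end{proof}

The closest precedent for the foregoing argument is \cite{GHHS}. There the current of a resolvent on a finite graph is decomposed into paths, a logarithmic inequality is proved on each path, and the result is averaged and compared with the capacities of balls. Here the conclusion is kept at the level of a single curve, which is what makes a converse possible.

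\section{Capacity estimates}\label{S4}

In this section we derive $\cp_F$ from bounds on volume or capacity. The first lemma is an argument of Fuglede's type \cite{Fug}.

\begin{lemma}\label{lfug}
Let $U\subseteq\Omega$ be open and let $\capo(U)<a$. There is a Borel function $f\geq0$ with $\|f\|_2^2\leq a$ such that $\int_0^\zeta f(\gamma)\,\dot s\,dt\geq1$ for every ray starting in $U$.
\end{lemma}
\begin{proof}
Take $\capo(U)<b<a$ and compact sets $V_n$ increasing to $U$. Choose $\varphi_n\in C_c^\infty(\Omega)$ with $\varphi_n\geq1$ on $V_n$ and $h(\varphi_n)\leq b$. By weak compactness and Mazur's lemma there are finite convex combinations $\psi_n$ of $\varphi_n,\varphi_{n+1},\ldots$ for which $C^{1/2}\nabla\psi_n$ converges in $L_2$. Passing to a subsequence, assume that $\sum_nh(\psi_{n+1}-\psi_n)^{1/2}\leq a^{1/2}-b^{1/2}$. Set
\[
f=\Gamma(\psi_1)^{1/2}+\sum_{n\geq1}\Gamma(\psi_{n+1}-\psi_n)^{1/2}\;.
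\]
Then $\|f\|_2^2\leq a$, and $f\geq\Gamma(\psi_n)^{1/2}$ everywhere for each $n$. If $\gamma$ is a ray starting in $U$, then $\psi_n(\gamma(0))\geq1$ for some $n$, and $\psi_n(\gamma(t))=0$ for some $t$. Since $|\nabla\psi_n\cdot\dot\gamma|\leq f(\gamma)\,\dot s$, the lemma follows.
\end{proof}

Markov uniqueness is used only through the next estimate.

\begin{lemma}\label{lmark}
If $H$ is Markov unique then $\capo B(r)\leq|B(r+1)|$ for all $r>0$.
\end{lemma}
\begin{proof}
By \cite[Proposition~2.1]{Rob}, Markov uniqueness means that $C_c^\infty(\Omega)$ is dense in $\{\varphi\in W^{1,2}_\loc(\Omega):h(\varphi)+\|\varphi\|_2^2<\infty\}$ for the norm $(h(\varphi)+\|\varphi\|_2^2)^{1/2}$. Assume $|B(r+1)|<\infty$. Then $\eta=(r+1-\rho)_+\wedge1$ is in this space and $h(\eta)\leq|B(r+1)|$. Let $\varphi_n\in C_c^\infty(\Omega)$ converge to $\eta$. Given a compact $V\subset B(r)$, choose $\chi\in C_c^\infty(B(r))$ with $\chi=1$ on $V$. The functions $\varphi_n+\chi\,(1-\varphi_n)=\varphi_n+\chi\,(\eta-\varphi_n)$ are in $C_c^\infty(\Omega)$, equal one on $V$ and converge to $\eta$.
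\end{proof}

In the following theorem $\sigma$ plays the role of the logarithm of the volume or capacity. It need not be radial, so different rays may satisfy the test for different reasons.

\begin{thm}\label{t3}
Assume that each ball $B(r)$ has finite capacity, and that $F(x,\xi)/|\xi|_x$ is bounded above for $x\in B(r)$ and $\xi\neq0$. Let $\sigma\colon\Omega\to[1,\infty)$ be a Borel function such that
\begin{equation}\label{eray}
\int_0^\infty\frac{s\,ds}{\sigma(\gamma(s))+W(s)_+}=\infty
\end{equation}
for every ray of infinite length parametrized by arc length. Then $\cp_F$ holds in each of the following cases:
\begin{enumerate}
\item $e^{-\sigma}\in L_1(\Omega)$,
\item $F=0$ and, for each integer $k\geq1$, the set $\{\sigma<k\}$ lies in an open set $U_k$ with $\capo(U_k)\leq e^k$.
\end{enumerate}
\end{thm}
\begin{proof}
First we deal with rays of finite length. Let $f_n$ be given by Lemma~\ref{lfug} for $B(n)$, and choose $a_n>0$ such that $g_0=\sum_na_nf_n^2$ is integrable. A ray of finite length lies in some $B(n)$, so $W$ is bounded above on it. Each of its tails is a ray starting in $B(n)$. Hence $\int_t^\zeta f_n(\gamma)\,\dot s\geq1$ for every $t<\zeta$, which forces $\int_0^\zeta f_n(\gamma)\,\dot s=\infty$. If the energy is finite then $\int_0^\zeta f_n(\gamma)^2\,dt=\infty$ by the Cauchy--Schwarz inequality. So the integral in $\cp_F$ diverges on this ray for every $g\geq g_0$.

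Secondly we define $g$. In Case~I set $g=g_0+e^{-\sigma}$. In Case~II let $\phi_k$ be given by Lemma~\ref{lfug} for $U_k$, with $\|\phi_k\|_2^2\leq2e^k$, and set $g=g_0+\sum_ke^{-2k}\phi_k^2$. In both cases $g$ is integrable. Suppose that there is a ray with
\[
E=E(\gamma)<\infty\quad\text{and}\quad M=\int_0^\zeta e^{t-W(t)}g(\gamma(t))\,dt<\infty\;.
\]
Its length is infinite by the first step, and therefore $\zeta=\infty$. Let
\[
N=\{t\geq0:\sigma(\gamma(t))+W(t)\leq t/3\}\;.
\]
In Case~I one has $\int_Ne^{2t/3}\,dt\leq M$. In Case~II fix $t$, and let $k$ be the integer with $\sigma(\gamma(t))<k\leq\sigma(\gamma(t))+1$. Then
\[
1\leq\Big(\int_t^\infty\phi_k(\gamma)\,\dot s\Big)^2\leq E\,M\,e^{2k-t}\;.
\]
So $t\leq2\,\sigma(\gamma(t))+2+\log(EM)$, and $N$ is bounded. In both cases $\int_Nt\,dt<\infty$.

Thirdly, $s(t)^2\leq Et$, and Hardy's inequality gives $\int_0^\infty(s/t)^2\,dt\leq4E$. By the Cauchy--Schwarz inequality,
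\[
\int_0^\infty\frac{s\,\dot s\,dt}{\sigma(\gamma)+W_+}\leq\int_Ns\,\dot s\,dt+3\int_0^\infty\frac{s\,\dot s}{t}\,dt\leq E\,\Big(\int_Nt\,dt\Big)^{1/2}+6E<\infty\;.
\]
Since $F$ is homogeneous, $W$ does not depend on the parametrization. So the left hand side is the integral (\ref{eray}), and we have a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c1}]
In Case~I the hypothesis forces each $|B(r)|$ to be finite, so the balls have finite capacity by Lemma~\ref{lmark}. Set $F(x,\xi)=\beta(\rho(x))\,|\xi|_x$, which satisfies (\ref{emaj}). Set $\sigma=2\log(e+A)$ with $A(x)=|B(\rho(x)+1)|$. The set $\{A\leq a\}$ lies in the union of the balls of measure at most $a$. The balls are nested, so $|\{A\leq a\}|\leq a$ and
\[
\int_\Omega e^{-\sigma}=\int_0^\infty2\,(e+a)^{-3}\,|\{A\leq a\}|\,da<\infty\;.
\]
On a ray parametrized by arc length, with $r=s+\rho(\gamma(0))+1$, one has
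\[
\sigma(\gamma(s))+W(s)_+\leq2\log(e+|B(r)|)+r\,\beta(r)\;.
\]
So (\ref{eray}) holds, and Theorems~\ref{t3} and \ref{t1} apply.

In Case~II the balls have finite capacity by (\ref{ecap}). Set $\sigma(x)=\log(e+\capo B(\rho(x)+1))$, and let $U_k$ be the union of the balls of capacity less than $e^k$. Then $\{\sigma<k\}\subseteq U_k$. Each compact subset of $U_k$ lies in one of these balls, so $\capo(U_k)\leq e^k$. As before, (\ref{ecap}) implies (\ref{eray}) with $F=0$. Thus $\cp$ holds by Theorem~\ref{t3}. Now apply Proposition~\ref{plin} and Theorem~\ref{t1}.
\end{proof}

We end the section with the two examples announced in the introduction.

\begin{exam}\label{ex1}
Let $\Omega=\Ri^d$ and $C=aI$, where $a\geq1$ is smooth and $a-1\in L_1(\Ri^d)$. Then $\cp$ holds with $g=(a-1)+(1+|x|)^{-d-1}$. Indeed, suppose that a ray has finite energy $E$ and that $M=\int_0^\zeta e^tg(\gamma)\,dt$ is finite. Its Euclidean speed is at most $\dot s+(a-1)^{1/2}\dot s$, so
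\[
|\gamma(t)|\leq|\gamma(0)|+(Et)^{1/2}+(EM)^{1/2}\;.
\]
Since $\gamma$ is unbounded, $\zeta=\infty$. The second term of $g$ then makes $M$ infinite, a contradiction.

Now let $d\geq3$, write $x=(x_1,x')$, and take
\[
a(x)=1+\alpha(x_1)\,\chi(\alpha(x_1)\,x')\;,
\]
where $\chi\in C_c^\infty(\Ri^{d-1})$, $0\leq\chi\leq1=\chi(0)$, and $\alpha\geq1+x_1^2$ is smooth. Then $\|a-1\|_1=\|\chi\|_1\int\alpha^{2-d}<\infty$, so $\cp$ holds. By Sobolev's inequality $\capo(U)$ is at least a constant multiple of $|U|^{1-2/d}$. Moreover $\rho(x)\leq|x'|+|\int_0^{x_1}\alpha^{-1/2}|$.

If $\alpha=(1+x_1^2)\log^2(3+x_1^2)$, the balls are bounded because $a(x)\leq1+\alpha(|x|)$ and $\int_0^\infty(1+\alpha)^{-1/2}=\infty$. But for large $r$ the ball $B(r)$ contains $\{|x_1|<\exp(e^r),\ |x'|<1\}$. So both (\ref{etac}) and (\ref{ecap}) fail. If $\alpha=(1+x_1^2)^2$, then $B(3)$ contains an infinite cylinder and has infinite volume and infinite capacity. Replacing $\rho$ by another function with bounded carr\'e du champ, as \cite{DHLZ} permits, does not help: its large sublevel sets contain Riemannian balls of proportional radius.
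\end{exam}

\begin{exam}\label{ex2}
Let $\Omega=\Ri$, $C=1$, $c(x)=\sgn(x)\,\beta(|x|)$ and $c_0=c'$. Here $\beta\geq0$ is smooth, non-decreasing, zero near the origin and not identically zero. If $\int^\infty dr/\beta(r)=\infty$ then $K$ is $L_1$-unique by Case~I of Corollary~\ref{c1}. Suppose the integral converges. Let $u$ be the even solution of $u''+cu'=u$ with $u(0)=1$. On $[0,\infty)$ the function $z=u'/u$ is non-negative and $z'\leq1-\beta z$. Hence
\[
\int_0^\infty z\leq\int_0^\infty dy\int_y^\infty dx\,\exp\Big(-\int_y^x\beta\Big)<\infty\;,
\]
because the inner integral is bounded and is at most $1/\beta(y)$. So $u$ is a bounded solution of (\ref{eweak}) with $\omega=0$, and $K$ is not $L_1$-unique.
\end{exam}

\section{Uniqueness of lifts}\label{S5}

In this section we prove Theorem~\ref{t2}. For operators without lower-order terms, the arguments of Sections~\ref{S2} and \ref{S3} apply unchanged on $\Omega\times\Ti$, and we use them there.

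To prove the converse we turn the failure of $\cp$ into a flow to infinity, and then turn the flow into a lift. The first step is in the spirit of the flow criterion for transience \cite{LS} and of the duality between modulus and measures on curves \cite{ADS}. The second uses the following variant of Grigor'yan's observation that a non-constant, positive, integrable superharmonic function rules out stochastic completeness \cite{Gri2} (see also \cite{GM}).

\begin{lemma}\label{lnec}
Let $H$ be $L_1$-unique, and let $\phi\geq0$ be locally Lipschitz and integrable. There are $\eta_n\in W^{1,2}(\Omega)$ of compact support such that $0\leq\eta_n\leq1$, $\eta_n\to1$ pointwise and $\limsup_nh(\eta_n,\phi)\leq0$.
\end{lemma}
\begin{proof}
Take $v_n$ and $v$ from Subsection~\ref{S2.2} with $c=0$. Then $v=0$ by Proposition~\ref{prange}. Set $\eta_n=1-v_n$ on $\Omega_n$ and $\eta_n=0$ elsewhere. Then $\eta_n\to1$, and $h(\eta_n,\psi)=(1-\eta_n,\psi)$ for $\psi\in W^{1,2}_0(\Omega_n)$. Take $\psi=\phi\,\theta_\varepsilon(\eta_n)$, discard the non-negative term $\int\phi\,\theta_\varepsilon'(\eta_n)\Gamma(\eta_n)$, and let $\varepsilon\to0$. This gives $h(\eta_n,\phi)\leq(1-\eta_n,\phi)$, which tends to zero by dominated convergence.
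\end{proof}

The flow is described by the next proposition. In it $\divv$ acts on the variable $x\in\Omega$.

\begin{prop}\label{pdual}
Assume that $\cp$ fails. Then there are smooth functions $\mu,w\geq0$ and a smooth $\Ri^d$-valued function $j$ of $(t,x)\in\Ri\times\Omega$ such that
\begin{enumerate}
\item for each compact $V\subset\Omega$ there is a $T$ such that $\mu$, $j$ and $w$ vanish whenever $x\in V$ and $t\notin[1,T]$,
\item $|j|_x^2\leq\mu\,w$,
\item $w$ is integrable, and $\int_\Ri e^tw(t,x)\,dt\leq1/2$ for all $x\in\Omega$,
\item $f=\partial_t\mu+\divv j$ is integrable and $\iint f>0$.
\end{enumerate}
\end{prop}

We postpone its proof and complete that of the theorem.

\begin{proof}[Proof of Theorem~\ref{t2}]
The final statement follows from Proposition~\ref{plin} and Theorem~\ref{t1}.

\smallskip
I$\Rightarrow$II. Let $\widetilde C$ be the matrix of a lift. The length of a tangent vector $(\xi,\xi')$ is the supremum of $p\cdot\xi+p'\xi'$ over the covectors $(p,p')$ of $\widetilde C$-norm at most one. Restricting to $p'=0$ shows that it is at least $|\xi|_x$. Since $\Ti$ is compact, a ray of finite energy in $\Omega\times\Ti$ therefore projects to a ray of finite energy in $\Omega$. So the lift satisfies $\cp$ with the function $(x,y)\mapsto g(x)$, and Theorem~\ref{t1} applies.

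\smallskip
II$\Rightarrow$I. Assume that $\cp$ fails, and take $\mu,j,w,f$ from Proposition~\ref{pdual}. For $r=e^{-t}\in(0,1)$ define functions of $(x,r)$ by
\[
X=-j/r\;,\qquad Y=\mu\;,\qquad m_0=w/r^2\;,\qquad f_0=f/r\;.
\]
For $x$ in a compact set they vanish unless $e^{-T}\leq r\leq e^{-1}$. So they extend to smooth functions on $\Omega\times\Ti$. The remaining statements of the proposition become
\[
|X|_x^2\leq Ym_0\;,\qquad\int_0^1m_0\,dr\leq\tfrac12\;,\qquad\iint r\,m_0<\infty\;,\qquad\divv X+\partial_rY=-f_0\;,
\]
where $f_0$ is integrable and $\iint f_0=4b$ for some $b>0$.

First we construct the lift. Choose $\varepsilon\in C^\infty(\Omega)$ with $0<\varepsilon\leq1/4$ and $\int_\Omega\varepsilon\leq b$. Choose a smooth probability density $\vartheta$ on $\Ti$ with support in $(3/4,1)$. Define
\[
m=m_0+\varepsilon+\Big(1-\varepsilon-\int_0^1m_0\,dr\Big)\,\vartheta\;,\qquad
A=\begin{pmatrix}m\,C&X\\X^T&Y+\varepsilon\end{pmatrix}\;.
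\]
Then $m$ is smooth, $m>m_0$ and $\int_0^1m\,dr=1$. The matrix $A$ is positive definite because $Y+\varepsilon-|X|_x^2/m\geq\varepsilon$. The map
\[
\Psi(x,r)=\Big(x,\int_0^rm(x,r')\,dr'\Big)
\]
is a diffeomorphism of $\Omega\times\Ti$ with Jacobian $m$. Define $\widetilde C$ by
\[
\widetilde C\circ\Psi=m^{-1}\,D\Psi\,A\,D\Psi^T\;.
\]
This matrix is symmetric, locally Lipschitz and positive definite. The first $d$ rows of $D\Psi$ are $(I\ \ 0)$, so the upper left block of $\widetilde C$ is $C$. Thus $\widetilde C$ defines a lift $\widetilde H$. By change of variables,
\begin{equation}\label{eform}
\tilde h(\eta,\phi)=\iint\nabla(\eta\circ\Psi)\cdot A\,\nabla(\phi\circ\Psi)\,dx\,dr\;.
\end{equation}

Secondly we show that $\widetilde H$ is not $L_1$-unique. Let $\Phi$ be the Lipschitz function on $\Ti$ which equals $r$ on $[0,1/2]$, equals $3/2-2r$ on $[1/2,3/4]$ and vanishes on $[3/4,1]$. Define $\phi\geq0$ by $(\phi\circ\Psi)(x,r)=\Phi(r)$. Since $\Phi\,\vartheta=0$,
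\[
\|\phi\|_1=\iint\Phi\,m\leq\iint r\,m_0+\int_\Omega\varepsilon<\infty\;.
\]
Since $\Phi'=1$ on the supports of $X$ and $Y$, one has $A\nabla\Phi=(X,Y+\varepsilon\,\Phi')$. Let $\eta\in W^{1,2}(\Omega\times\Ti)$ have compact support, with $0\leq\eta\leq1$, and set $\hat\eta=\eta\circ\Psi$. Integration by parts in (\ref{eform}) gives
\[
\tilde h(\eta,\phi)=\iint\hat\eta\,f_0+\int_\Omega\varepsilon(x)\big(3\,\hat\eta(x,\tfrac12)-\hat\eta(x,0)-2\,\hat\eta(x,\tfrac34)\big)\,dx\geq\iint\hat\eta\,f_0-3b\;.
\]
So $\liminf_n\tilde h(\eta_n,\phi)\geq b>0$ for every sequence of such functions which tends pointwise to one. By Lemma~\ref{lnec}, $\widetilde H$ is not $L_1$-unique.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pdual}]
The proof has four steps.

\smallskip
\emph{Step 1: a uniform bound.} There are a compact $V_0\subset\Omega$ and an $M>0$ with the following property. For each Borel $g\geq0$ with $\|g\|_1\leq1$, some ray starting in $V_0$ satisfies
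\begin{equation}\label{eunif}
E(\gamma)+\int_0^\zeta e^tg(\gamma(t))\,dt\leq M\;.
\end{equation}
Otherwise, for each $n$, there is a $g_n\geq0$ with $\|g_n\|_1\leq1$ for which the left hand side exceeds $4^n$ on all rays starting in $\overline\Omega_n$. For $g=\sum_n2^{-n}g_n$ and any given ray, the left hand side is then at least $2^n$ for all large $n$. So $\cp$ holds, contrary to assumption.

Fix a strictly positive continuous $g_*$ with $\|g_*\|_1\leq1/2$. Call a ray \emph{admissible} if it starts in $V_0$ and satisfies (\ref{eunif}) with $g=g_*$. Let
\[
\mathcal G=\{g\in C_c(\Omega):g\geq0,\ \|g\|_1\leq1/2\}\;.
\]
Applying (\ref{eunif}) to $g+g_*$ shows that for each $g\in\mathcal G$ some admissible ray has $\int_0^\zeta e^tg(\gamma)\,dt\leq M$.

Admissible rays leave compact sets at a uniform rate. Let $V\subset\Omega$ be compact, and let $V'\subset\Omega$ be a compact neighbourhood of $V$. There is a $\delta>0$ such that a curve starting in $V$ must travel a length $\delta$ before it leaves $V'$. If $\gamma$ is admissible and $\gamma(t)\in V$, then $\gamma$ leaves $V'$ at a later time. Since $E(\gamma)\leq M$, it first remains in $V'$ for a time at least $\delta^2/M$. Hence
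\begin{equation}\label{eproper}
\gamma(t)\in V\quad\Longrightarrow\quad e^t\leq M^2\,\delta^{-2}\,(\min\nolimits_{V'}g_*)^{-1}\;.
\end{equation}

\smallskip
\emph{Step 2: measures carried by a ray.} For an admissible ray set $\tau(t)=t+\int_0^t\dot s^2$ and $z(t)=(\tau(t),\gamma(t))$. Then $t\leq\tau(t)\leq t+M$. Define Radon measures on $\Ri\times\Omega$ by
\[
\mu(\psi)=\int_0^\zeta\psi(z)\,\dot\tau\,dt\;,\qquad j(\psi)=\int_0^\zeta\psi(z)\,\dot\gamma\,dt\;,\qquad w(\psi)=\int_0^\zeta\psi(z)\,\frac{\dot s^2}{\dot\tau}\,dt\;,
\]
and let $\nu$ be the unit mass at $z(0)$. From now on $t$ also denotes the first coordinate of $\Ri\times\Omega$. These measures have the following properties.
\begin{itemize}
\item[(a)] They are supported in a closed set $Z\subset[0,\infty)\times\Omega$, independent of the ray, such that $Z\cap(\Ri\times V)$ is compact for each compact $V\subset\Omega$.
\item[(b)] $\mu,w\geq0$, the total mass of $w$ is at most $M$, and $\mu(\{t<T\})\leq T$ for all $T>0$.
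\item[(c)] $2\,p\cdot j\leq\mu+(p\cdot Cp)\,w$ for each $p\in\Ri^d$.
\item[(d)] $\partial_t\mu+\divv j=\nu$, and $\nu$ is a probability measure on $\{0\}\times V_0$.
\end{itemize}
Indeed (a) follows from (\ref{eproper}), and (b) follows from $\dot\tau\geq1$ and a change of variable. Property (c) is the inequality $2\,p\cdot\dot\gamma\leq\dot\tau+(p\cdot Cp)\,\dot s^2/\dot\tau$. For (d), let $\psi\in C_c^\infty(\Ri\times\Omega)$. The derivative of $\psi\circ z$ is integrable on $[0,\zeta)$, and $\psi\circ z$ vanishes at times arbitrarily close to $\zeta$. So the integral of the derivative is $-\psi(z(0))$.

Since $\dot s^2/\dot\tau\leq1$, one also has
\begin{equation}\label{eg}
\int e^tg(x)\,dw\leq e^M\int_0^\zeta e^tg(\gamma(t))\,dt\qquad(g\in\mathcal G)\;.
\end{equation}

\smallskip
\emph{Step 3: minimax.} Let $\mathcal C$ be the vague closure of the convex hull of these quadruples $(\mu,j,w,\nu)$. By (b) and (c) the measures are bounded on each compact set, uniformly in the ray. So $\mathcal C$ is compact and convex, and its elements satisfy (a)--(d). The left hand side of (\ref{eg}) is affine in $g\in\mathcal G$. By (a) it is affine and continuous on $\mathcal C$. By Step~1 and (\ref{eg}), its minimum over $\mathcal C$ is at most $Me^M$ for each $g\in\mathcal G$.

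The minimax theorem of Kneser and Fan (see \cite[Theorem~4.2]{Sio}) states that, for such a function, $\min_{\mathcal C}\sup_{\mathcal G}=\sup_{\mathcal G}\min_{\mathcal C}$. Hence there is one element of $\mathcal C$ for which
\begin{equation}\label{emarg}
\int e^tg(x)\,dw\leq M_1\,\|g\|_1\qquad\text{for all }0\leq g\in C_c(\Omega)\;,
\end{equation}
with $M_1=2Me^M$.

\smallskip
\emph{Step 4: regularization.} First convolve the four measures in the variable $t$ with a smooth probability density $\kappa$ supported in $[1,2]$, and keep the same notation. This preserves (c), the equation in (d) and the masses of $w$ and $\nu$. The supports now lie in $\{t\geq1\}$ and are still compact over compact subsets of $\Omega$. The bound (\ref{emarg}) holds with $e^2M_1$ in place of $M_1$.

By (\ref{emarg}) the $x$-marginal of the original $w$ is at most $M_1\,dx$. So the new $w$ is at most $M_1\|\kappa\|_\infty\,dt\,dx$. Since $p$ is arbitrary in (c), $j$ vanishes on every $w$-null set. Therefore $j$ is a function, and it is integrable on $\Ri\times V$ for each compact $V$.

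Next we smooth in $x$ by the method of Meyers and Serrin. Let $0\leq\chi_i\in C_c^\infty(\Omega)$, $i\geq1$, be a locally finite partition of unity. Let $\kappa_i\geq0$ be even mollifiers on $\Ri^d$. Take their radii $\varepsilon_i$ so small that the closed $\varepsilon_i$-neighbourhoods of the sets $\supp\chi_i$ form a locally finite family of compact subsets of $\Omega$, and
\begin{gather*}
C(x')\leq2\,C(x)\quad\text{if }x'\in\supp\chi_i\text{ and }|x-x'|\leq\varepsilon_i\;,\\
\|\kappa_i*\chi_i-\chi_i\|_\infty\leq2^{-i}\;,\qquad
\|\kappa_i*(\nabla\chi_i\cdot j)-\nabla\chi_i\cdot j\|_1\leq2^{-i-1}\;.
\end{gather*}
Here $*$ is convolution in $x$. For a measure $\alpha$ set $S\alpha=\sum_i\kappa_i*(\chi_i\alpha)$. Multiplication by $\chi_i$ commutes with convolution in $t$. So $S\mu$, $Sj$ and $Sw$ are locally finite sums of convolutions with the smooth kernels $\kappa\otimes\kappa_i$. They are therefore smooth, and they satisfy Statement~I.

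By (c) and the choice of $\varepsilon_i$, one has $2\,p\cdot Sj\leq S\mu+2\,(p\cdot Cp)\,Sw$ at every point and for every $p$. Optimizing over the multiples $p$ of $C^{-1}Sj$ gives
\[
|Sj|_x^2\leq2\,S\mu\;Sw\;.
\]
Further $\iint Sw\leq M$ and
\[
\int_\Ri e^t\,Sw\,dt\leq e^2M_1\sum_i\kappa_i*\chi_i\leq2\,e^2M_1\;.
\]
Finally, since $\sum_i\nabla\chi_i=0$, the equation in (d) gives
\[
\partial_tS\mu+\divv Sj=S\nu+\sum_i\big(\kappa_i*(\nabla\chi_i\cdot j)-\nabla\chi_i\cdot j\big)\;.
\]
The first term on the right is a probability density, and the sum has $L_1$-norm at most $1/2$. So the left hand side is integrable and its integral is positive. Therefore the triple $(S\mu,Sj,2\,Sw)$, multiplied by $(8e^2M_1)^{-1}$, satisfies Statements I--IV.
\end{proof}

\end{document}
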